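\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\G}{G_\Theta}

\begin{document}

\begin{center}
{\Large Optimal Cartan Factorizations with a Fixed Evolution\\ in Arbitrary Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study factorizations of $SU(n)$ in which the tunable Abelian factor of a Cartan decomposition of type {\bf AI} or {\bf AII} is replaced by repeated uses of one fixed evolution $X$. The least number of uses is $\lceil 2\pi/\Delta\rceil$, where $\Delta$ is an angle read from the spectrum of the Cartan double of $X$. The formula holds in every dimension, except for one range of $\Delta$ in which it gives three and the true value can be four. It also gives the covering numbers of the conjugacy classes of the special unitary group. As an application, we show that the Abelian factor of the {\it odd-even decomposition} of D'Alessandro and Albertini can be replaced by two, three or four fixed {\it local} operations, and we find the optimal number for every multipartite system. The concurrence canonical decomposition is the only case where local operations fail. There, four CNOT gates suffice for any number of qubits.
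\end{abstract}

\section{Introduction}

A standard way to realize a unitary evolution $Y\in SU(n)$ is to write it as a product of evolutions that the available controls can produce. Cartan decompositions give products of the form
\begin{equation}\label{KAK}
Y=K_1AK_2,
\end{equation}
with $K_1,K_2$ in a symmetric subgroup and $A$ in a torus. D'Alessandro and Albertini \cite{DA} constructed such decompositions for multipartite systems of arbitrary dimensions, starting from antiunitary symmetries $\Theta_j$ of the subsystems. Their {\it odd-even decomposition} contains the concurrence canonical decomposition (CCD) of \cite{BB}. Its subgroup $\G$ consists of the evolutions that commute with $\Theta=\Theta_1\otimes\cdots\otimes\Theta_N$. The factor $A$ breaks the symmetry. It has $n-1$ or $\frac n2-1$ parameters, a number exponential in $N$, and they must be tuned to the target. The recursive decompositions developed later \cite{DDS}, \cite{Wi} keep tunable factors of this kind.

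In this paper we dispense with the tunable factor. We fix one evolution $X$ and look for factorizations
\begin{equation}\label{fact}
Y=K_0XK_1X\cdots XK_k,\qquad K_j\in\G .
\end{equation}
We denote by $\nu(X)$ the least $k$ for which every $Y\in SU(n)$ has this form.

Exact results on $\nu(X)$ have concerned low dimensions or $k=2$. Lowenthal \cite{Lo} treated $SU(2)$. For two qubits, Zhang, Vala, Sastry and Whaley counted controlled gates \cite{Z1} and found a gate of which two uses suffice \cite{Z2}. Peterson, Crooks and Smith \cite{PCS} described by polytopes the two-qubit gates reachable at a given depth. The closest result in arbitrary dimension is due to Pawlowski \cite{Pa}, who determined when two uses suffice. The problem is tied to a question of Burago: when is a product of conjugacy classes the whole group? Jeffrey and Mare \cite{JM} answered it for $SU(2)$. In higher dimension there are estimates up to constant factors (see \cite{NS}, \cite{DT}), and any given instance can be decided from the inequalities of Agnihotri--Woodward \cite{AW} and Belkale \cite{Be}. These are indexed by Gromov--Witten invariants, and their number grows exponentially with the dimension.

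Our main result is the formula
\begin{equation}\label{formula}
\nu(X)=\left\lceil \frac{2\pi}{\Delta(X)}\right\rceil .
\end{equation}
To find $\Delta(X)$, split the eigenvalues of $X\Theta X^{-1}\Theta^{-1}$ into two complementary arcs of the unit circle, and take the least possible distance between the mean phases of the two arcs. Formula (\ref{formula}) holds in all dimensions, for both types of antiunitary symmetry, and for all $X$ with $\Delta(X)$ outside $[\frac{2\pi}3,\frac{7\pi}9)$. In that interval $\nu(X)$ is $3$ or $4$, and we show that no function of $\Delta$ alone can give it. The new step is a second-difference argument, which proves that the inequalities attached to arcs are enough once every factor is used four times, whatever the dimension.

The paper is organized as follows. Section \ref{BM} recalls the odd-even decomposition and the two theorems on products of unitary matrices that we need. Section \ref{REL} relates the factorizations (\ref{fact}) to products of conjugacy classes. In Section \ref{COV} we determine when such products cover the group. Formula (\ref{formula}) is proved in Section \ref{OPT}, along with a version of Lowenthal's theorem in arbitrary dimension. In Section \ref{LOC} we return to multipartite systems and find the least number of local operations that can replace $A$ in (\ref{KAK}).

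\section{Background material}\label{BM}

\subsection{Antiunitary symmetries and the odd-even decomposition}

Let $\Theta$ be an antiunitary operator on $\mathbb C^n$ with $\Theta^2=\pm I$, that is, an antiunitary Cartan symmetry in the terminology of \cite{DA}. We set
\[
\G:=\{K\in SU(n): K\Theta=\Theta K\}.
\]
In a suitable orthonormal basis we are in one of two cases \cite{He}. In each of them we define an integer $m$, and we always assume $m\ge2$.

\medskip
{\bf AI} ($\Theta^2=I$, $m:=n$). Here $\Theta$ is complex conjugation and $\G=SO(n)$. Every $X\in SU(n)$ equals $K_1AK_2$, with $K_1,K_2\in\G$ and $A\in SU(m)$ diagonal.

\medskip
{\bf AII} ($\Theta^2=-I$, $m:=n/2$). Here $\mathbb C^n=\mathbb C^m\otimes\mathbb C^2$, the operator $\Theta$ is conjugation followed by $I_m\otimes i\sigma_y$, and $\G=Sp(m)$. Every $X\in SU(n)$ equals $K_1(A\otimes I_2)K_2$, with $K_1,K_2\in\G$ and $A\in SU(m)$ diagonal.

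\medskip
Consider $N$ subsystems with symmetries $\Theta_1,\dots,\Theta_N$, of which $s$ are of type {\bf AII}. The odd-even decomposition is the Cartan decomposition of $\Theta=\Theta_1\otimes\cdots\otimes\Theta_N$. The Hamiltonians generating $\G$, called {\it odd}, are spanned by tensor products with an odd number of factors that change sign under the respective $\Theta_j$. The type is {\bf AI} for $s$ even and {\bf AII} for $s$ odd \cite{DA}. The CCD is the case of $N$ qubits with $s=N$.

\subsection{Products of conjugacy classes}

A conjugacy class $C$ of $SU(m)$ is determined by its {\it normalized phases}. These are the unique numbers
\begin{equation}\label{alcove}
\alpha_1\ge\cdots\ge\alpha_m\ge\alpha_1-1,\qquad \alpha_1+\cdots+\alpha_m=0,
\end{equation}
such that the eigenvalues are $e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_m}$. The set (\ref{alcove}) is a simplex whose vertices are the central elements. A product of classes does not depend on the order of the factors.

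A subset $S\subset\{1,\dots,m\}$ with $r$ elements labels a Schubert class $\sigma_S$ in the Grassmannian of $r$-planes in $\mathbb C^m$, of codimension
\[
c(S)=r(m-r)+\tfrac12r(r+1)-\sum_{i\in S}i .
\]
We need only two properties of the Gromov--Witten numbers $\langle\sigma_{S_1},\dots,\sigma_{S_l}\rangle_d$. For $d=0$ they are the classical intersection numbers, and they vanish unless
\begin{equation}\label{degree}
c(S_1)+\cdots+c(S_l)=r(m-r)+md .
\end{equation}

\medskip\noindent{\bf Theorem A} (Agnihotri--Woodward \cite[Theorem 3.1]{AW}, Belkale \cite{Be}). {\it Let $C_1,\dots,C_l$, $l\ge3$, be classes of $SU(m)$ with normalized phases $\alpha^1,\dots,\alpha^l$. Then $I\in C_1\cdots C_l$ if and only if
\begin{equation}\label{AWB}
\sum_{j=1}^l\sum_{i\in S_j}\alpha^j_i\le d
\end{equation}
for all $1\le r<m$, all $d\ge0$ and all $r$-element sets with $\langle\sigma_{S_1},\dots,\sigma_{S_l}\rangle_d\ne0$.}

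\medskip\noindent{\bf Theorem B} (Falbel--Wentworth \cite[Theorem 1]{FW}). {\it Let $C_1,\dots,C_l$, $l\ge3$, be conjugacy classes of $U(m)$ with $I\in C_1\cdots C_l$. Then there are antiunitary operators $R_1,\dots,R_l$ with $R_j^2=I$ and $R_jR_{j+1}\in C_j$, the indices being taken modulo $l$.}

\section{Relation between factorizations and conjugacy classes}\label{REL}

The passage from double cosets to conjugacy classes is known. It is used in \cite{PCS} for two qubits and in \cite{Pa} for two factors. We prove the version that we need.

For $X_1,\dots,X_k\in SU(n)$ let
\[
\Pi(X_1,\dots,X_k):=\G X_1\G X_2\cdots X_k\G .
\]
The {\it Cartan double} of $X$ is $W(X):=X\Theta X^{-1}\Theta^{-1}$. It equals $I$ on $\G$ and satisfies
\begin{equation}\label{cocycle}
W(XY)=X\,W(Y)\,X^{-1}\,W(X).
\end{equation}
With $A$ as in Section \ref{BM}, $W(X)$ is therefore conjugate to $A^2$ in type {\bf AI} and to $A^2\otimes I_2$ in type {\bf AII}.

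\begin{definition}
The {\it class of $X$}, denoted by $C(X)$, is the conjugacy class of $A^2$ in $SU(m)$. Its spectrum is that of $W(X)$, with the multiplicities halved in type {\bf AII}.
\end{definition}

Every class of $SU(m)$ arises in this way, and $C(X^{-1})=C(X)^{-1}$.

\begin{proposition}\label{red}
(a) If $Y\in\Pi(X_1,\dots,X_k)$, then $W(Y)$ is a product of conjugates of $W(X_1),\dots,W(X_k)$.

(b) If $C(X_1)\cdots C(X_k)=SU(m)$, then $\Pi(X_1,\dots,X_k)=SU(n)$.
\end{proposition}

\begin{proof}
Part (a) follows from (\ref{cocycle}). For (b), note that $k\ge2$, and consider first type {\bf AI}. In this case $C(X)$ determines $\G X\G$. Indeed, let $A,B\in SU(n)$ be diagonal with $A^2$ conjugate to $B^2$. After conjugating $A$ by a signed permutation in $SO(n)$ we have $A^2=B^2$, and then $A^{-1}B\in SO(n)$.

Let $Y\in SU(n)$. By hypothesis $I\in C(X_1)^{-1}\cdots C(X_k)^{-1}C(Y)$. Theorem B gives antiunitary involutions $R_0,\dots,R_k$ with
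\[
R_jR_{j-1}\in C(X_j),\qquad R_kR_0\in C(Y).
\]
Conjugating all of them by one unitary, we may assume $R_0=\Theta$. Each $R_j\Theta$ is then a symmetric unitary matrix of determinant $1$, so it is diagonalized by an element of $SO(n)$. Taking a square root of determinant $1$, we get $Z_j\in SU(n)$ with $Z_jZ_j^T=R_j\Theta$, that is, $R_j=Z_j\Theta Z_j^{-1}$. We take $Z_0=I$. Now
\[
W(Z_{j-1}^{-1}Z_j)=Z_{j-1}^{-1}(R_jR_{j-1})Z_{j-1}\in C(X_j),
\]
so $Z_{j-1}^{-1}Z_j\in\G X_j\G$. Multiplying over $j$ gives $Z_k\in\Pi(X_1,\dots,X_k)$. Since $W(Z_k)=R_kR_0\in C(Y)$, the same holds for $Y$.

In type {\bf AII} we may assume $X_j=A_j\otimes I_2$ with $A_j$ diagonal. The previous case, in dimension $m$, gives $SO(m)A_1SO(m)\cdots A_kSO(m)=SU(m)$. As $SO(m)\otimes I_2\subset\G$, the set $\Pi(X_1,\dots,X_k)$ contains $SU(m)\otimes I_2$. It is a union of double cosets of $\G$, so it is all of $SU(n)$.
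\end{proof}

\section{The spread of a conjugacy class; Products that cover the group}\label{COV}

Given a class $C$ of $SU(m)$, extend its normalized phases to all integer indices by $\alpha_{i+m}=\alpha_i-1$. A {\it cut} of the spectrum is a list $\beta_1\ge\cdots\ge\beta_m$ of $m$ consecutive terms of the sequence $2\pi\alpha_i$.

\begin{definition}
For $1\le r<m$ let
\begin{equation}\label{spread}
\Delta_r(C):=\min_{\rm cuts}\left(\frac{\beta_1+\cdots+\beta_{m-r}}{m-r}-\frac{\beta_{m-r+1}+\cdots+\beta_m}{r}\right).
\end{equation}
The {\it spread} of $C$ is $\Delta(C):=\min_r\Delta_r(C)$.
\end{definition}

These numbers do not change when the spectrum is rotated. We have $\Delta_r(C^{-1})=\Delta_{m-r}(C)$, and $\Delta(C)=0$ exactly when $C$ is central.

It is convenient to measure the phases from equally spaced ones. The {\it profile} of $C$ is the sequence
\[
u_i:=m\alpha_i+i-\tfrac12(m+1).
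\]
It has period $m$, so we regard its indices as points of the cycle $\mathbb Z_m$. Conditions (\ref{alcove}) are equivalent to
\begin{equation}\label{slope}
\sum_{i\in\mathbb Z_m}u_i=0,\qquad u_{i+1}-u_i\le1\quad\text{for all } i .
\end{equation}
An {\it arc} is a set of consecutive points of $\mathbb Z_m$. We write $u(S):=\sum_{i\in S}u_i$ and, for $0\le r\le m$,
\[
h_r:=\max_{|S|=r}u(S),\qquad w_r:=\max_{|S|=r,\ S\ {\rm arc}}u(S),\qquad F(r):=\tfrac12r(m-r).
\]

\begin{lemma}\label{basic}
(a) $w_r=F(r)\,(1-\Delta_r(C)/\pi)$ for $1\le r<m$.

(b) $0\le w_r\le h_r\le F(r)$. In particular $\Delta_r(C)\le\pi$.

(c) Multiplying $C$ by $e^{-2\pi i/m}$ shifts its profile by one place.

(d) If (\ref{degree}) holds, then (\ref{AWB}) is equivalent to
\begin{equation}\label{AWBu}
u^1(S_1)+\cdots+u^l(S_l)\le(l-2)F(r),
\end{equation}
where $u^j$ is the profile of $C_j$.
\end{lemma}

\begin{proof}
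By (\ref{slope}), every set $S$ satisfies
\begin{equation}\label{pairs}
u(S)=\frac1m\sum_{i\in S,\ j\notin S}(u_i-u_j).
\end{equation}
If $S$ consists of the last $r$ indices of a cut, the right side is $F(r)(1-\delta/\pi)$, where $\delta$ is the difference of means in (\ref{spread}). This gives (a).

The average of $u(S)$ over the arcs of length $r$ is zero, so $w_r\ge0$. Sort the values of $u$ as $v_1\ge\cdots\ge v_m$. The cyclic sequence $u$ climbs from its minimum to its maximum by steps of at most $1$, so $v_a-v_{a+1}\le1$. By (\ref{pairs}), $h_r\le\frac1m\sum_{a\le r<b}(b-a)=F(r)$, which proves (b).

For (c), the new normalized phases are $\alpha_{i-1}-1/m$. For (d), sum the identity $u(S)=m\sum_{i\in S}\alpha_i+F(r)-c(S)$ over the $l$ classes and use (\ref{degree}).
\end{proof}

For a list of classes $C_1,\dots,C_k$ we shall compare the $m-1$ inequalities
\begin{equation}\label{star}
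\Delta_r(C_1)+\cdots+\Delta_r(C_k)\ge2\pi,\qquad r=1,\dots,m-1,
\end{equation}
with the sign of the function
\[
\Phi(r):=h^1_r+\cdots+h^k_r-(k-2)F(r),\qquad r=0,\dots,m,
\]
where superscripts refer to the classes. Note that $\Phi(0)=\Phi(m)=0$.

The next two lemmas give a necessary and a sufficient condition for covering. The first rests on the symmetry of Theorem A under the center, noted in \cite{AW}. The second uses only the degree condition (\ref{degree}), an idea that appears in \cite{Pa} for $k=2$.

\begin{lemma}\label{nec}
Let $q\in\{1,2\}$ and $B_j\in C_j$. Suppose that, for every $m$-th root of unity $\zeta$, the matrix $\zeta I_{qm}$ is a product of conjugates of $B_1\otimes I_q,\dots,B_k\otimes I_q$. Then (\ref{star}) holds.
\end{lemma}

\begin{proof}
Appending copies of the class $\{I\}$, for which $\Delta_r=0$, we may assume $k\ge3$. Fix $r$, and let $S_1=\{1,\dots,r\}$ and $S_j=\{m-r+1,\dots,m\}$ for $j>1$. These sets label a point and the whole Grassmannian, so their intersection number is $1$. By Lemma \ref{basic}(c), there are $m$-th roots of unity $\zeta_j$ such that the profile of $\zeta_jC_j$ has sum $w^j_r$ on $S_j$. By hypothesis, the identity is a product of conjugates of the matrices $\zeta_jB_j\otimes I_q$.

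If $q=1$, Theorem A gives (\ref{AWB}) with $d=0$ for the classes $\zeta_jC_j$. If $q=2$, the normalized phases of $\zeta_jB_j\otimes I_2$ are those of $\zeta_jC_j$, each written twice. The same argument in dimension $2m$, with $2r$ in place of $r$, gives the same inequality multiplied by two. In both cases Lemma \ref{basic}(d) yields $\sum_jw_r^j\le(k-2)F(r)$. By Lemma \ref{basic}(a), this is (\ref{star}).
\end{proof}

\begin{lemma}\label{suf}
If $\Phi(r)\le0$ for all $r$, then $C_1\cdots C_k=SU(m)$.
\end{lemma}

\begin{proof}
The hypothesis forces $k\ge2$. Let $C_0$ be any class. For all $r$-element sets $S_0,\dots,S_k$, Lemma \ref{basic}(b) gives
\[
\sum_{j=0}^ku^j(S_j)\le F(r)+(k-2)F(r).
\]
This is (\ref{AWBu}) with $l=k+1$. By Theorem A, $I\in C_0C_1\cdots C_k$. Hence $C_0^{-1}\subset C_1\cdots C_k$.
\end{proof}

The necessary condition involves only arcs, while the sufficient one involves all subsets. The following theorem closes this gap.

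\begin{theorem}\label{T1}
Let $C_1,\dots,C_k$ be conjugacy classes of $SU(m)$.

(a) If $C_1\cdots C_k=SU(m)$, then (\ref{star}) holds.

(b) If every class in the list occurs at least four times, then (\ref{star}) implies $C_1\cdots C_k=SU(m)$.

(c) For an arbitrary list, $C_1\cdots C_k=SU(m)$ if each inequality in (\ref{star}) remains true after its three largest terms are deleted.
\end{theorem}

\begin{proof}
Part (a) follows from Lemma \ref{nec}. For (b) and (c) it is enough to prove $\Phi\le0$. Suppose that the maximum of $\Phi$ is positive, and let $r$ be the {\it smallest} point where it is attained. Then $1\le r<m$. Choose $r$-element sets $S_j$ with $u^j(S_j)=h^j_r$, using the same set for equal classes. Let $\mu$ be the number of indices $j$ for which $S_j$ is not an arc.

We claim that $\mu\le3$. Assume $\mu\ge4$. Since some $S_j$ is not an arc, $2\le r\le m-2$. For each $j$ we choose a pair $P_j\subset S_j$ and a pair $Q_j$ disjoint from $S_j$, as follows.

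\begin{itemize}
\item If $S_j$ is not an arc, let $a,b$ be the first points of two of its maximal arcs. Take $P_j=\{a,b\}$ and $Q_j=\{a-1,b-1\}$. By (\ref{slope}), $u^j(P_j)-u^j(Q_j)\le2$.
\item If $S_j$ is an arc with first point $a$, take $P_j=\{a,a+1\}$ and $Q_j=\{a-2,a-1\}$. By (\ref{slope}), $u^j(P_j)-u^j(Q_j)\le4$.
\end{itemize}
The sets $S_j\setminus P_j$ and $S_j\cup Q_j$ show that
\[
h^j_{r-2}+h^j_{r+2}\ge2h^j_r-\bigl(u^j(P_j)-u^j(Q_j)\bigr).
\]
Moreover $F(r-2)+F(r+2)=2F(r)-4$. Therefore
\[
\Phi(r-2)+\Phi(r+2)-2\Phi(r)\ge-2\mu-4(k-\mu)+4(k-2)=2\mu-8\ge0 .
\]
Since $\Phi(r+2)\le\Phi(r)$, we get $\Phi(r-2)\ge\Phi(r)$. This contradicts the choice of $r$ and proves the claim.

If $S_j$ is an arc then $h_r^j=w_r^j$, and in any case $h^j_r\le F(r)$. Lemma \ref{basic}(a) now gives
\begin{equation}\label{last}
\Phi(r)=2F(r)-\sum_{j=1}^k\bigl(F(r)-h_r^j\bigr)\le\frac{F(r)}{\pi}\Bigl(2\pi-\sum_{j:\ S_j\ {\rm arc}}\Delta_r(C_j)\Bigr).
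\end{equation}
In case (b), $\mu$ is either zero or at least four, so it is zero and no term is missing from the last sum. In case (c), at most three terms are missing. In both cases (\ref{last}) gives $\Phi(r)\le0$, a contradiction.
\end{proof}

\begin{remark}\label{small}
For $m\le3$ every subset of $\mathbb Z_m$ is an arc. Then (\ref{star}) is necessary and sufficient for every list. The case $m=2$ is the one solved in \cite{JM}.
\end{remark}

The {\it covering number} of a class $C$ is the least $k$ with $C^k=SU(m)$.

\begin{theorem}\label{T2}
A noncentral class $C$ of $SU(m)$ with spread $\Delta$ has covering number $\lceil2\pi/\Delta\rceil$, unless $\frac{2\pi}3\le\Delta<\frac{7\pi}9$. In that case the covering number is $3$ or $4$.
\end{theorem}

\begin{proof}
By Theorem \ref{T1}, the condition $k\Delta\ge2\pi$ is necessary for $C^k=SU(m)$, and it is sufficient when $k\ge4$. It never holds for $k=1$. For $k=2$ it means $\Delta=\pi$. Then $w_1=0$, the profile vanishes, and Lemma \ref{suf} applies.

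It remains to prove that $C^3=SU(m)$ when $\Delta\ge7\pi/9$, that is, when $w_t\le\frac29F(t)$ for all $t$. Suppose that $\Phi(r)=3h_r-F(r)$ has a positive maximum. Let $r$ be the smallest point where it is attained, and let $u(S)=h_r$ with $|S|=r$.

If $S$ has at least three maximal arcs, we can remove the first points of three of them, or add the three preceding points. This gives $h_{r-3}+h_{r+3}\ge2h_r-3$. Since $F(r-3)+F(r+3)=2F(r)-9$, we obtain $\Phi(r-3)+\Phi(r+3)\ge2\Phi(r)$, which is impossible as before. So $S$ and its complement each consist of at most two arcs.

If $r\le m/2$, let $r_1+r_2=r$ be the lengths of the arcs of $S$, with $r_2=0$ allowed. By concavity of $F$,
\[
u(S)\le\tfrac29\bigl(F(r_1)+F(r_2)\bigr)\le\frac{r(2m-r)}{18}\le\frac{F(r)}3 .
\]
If $r>m/2$, write $u(S)=-u(J_1)-u(J_2)$, where $J_1,J_2$ are the arcs of the complement. We have $-u(J_i)\le w_{m-|J_i|}\le\frac29F(|J_i|)$, so the same estimate holds with $m-r$ in place of $r$. In both cases $\Phi(r)\le0$, a contradiction. Lemma \ref{suf} concludes the proof.
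\end{proof}

\begin{example}\label{ex}
Some exception is unavoidable. Let $m=6$, so that $F(1)=\frac52$ and $F(2)=4$. Let $C$ have profile
\[
u=\tfrac56\,(-1,0,1,-1,0,1).
\]
Then $w_1=w_2=w_4=w_5=\frac56$ and $w_3=0$, so $\Delta(C)=2\pi/3$. The sets $\{3,6\},\{3,6\},\{2,5\}$ correspond to the partitions $(2),(2),(3,1)$. By Pieri's rule $\sigma_2^2=\sigma_4+\sigma_{3,1}+\sigma_{2,2}$, and $\sigma_{3,1}$ is self-dual, so their intersection number is $1$. Choose a sixth root of unity $\zeta$ such that the profile of $\zeta C$ is maximal on $\{2,5\}$. For the classes $C,C,\zeta C$, inequality (\ref{AWBu}) reads $5\le4$. Hence $\zeta^{-1}I\notin C^3$, and the covering number is $4$.

On the other hand, the profile $u_i=\frac13(i-\frac72)$, $1\le i\le6$, has $h_r=w_r=F(r)/3$. Its class also has spread $2\pi/3$, and its covering number is $3$ by Lemma \ref{suf}. Thus the covering number is not a function of the spread, and ``four'' cannot be replaced by ``three'' in Theorem \ref{T1}(b).
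\end{example}

\section{Optimal factorizations in arbitrary dimensions}\label{OPT}

We write $\Delta_r(X)$ and $\Delta(X)$ for the spreads of the class $C(X)$. The following is our main result.

\begin{theorem}\label{T3}
Let $\Theta$ be an antiunitary Cartan symmetry, for instance that of any odd-even decomposition.

(a) Let $X_1,\dots,X_k\in SU(n)$ and $C_j=C(X_j)$. The three statements of Theorem \ref{T1} hold with $\Pi(X_1,\dots,X_k)=SU(n)$ in place of $C_1\cdots C_k=SU(m)$.

(b) If $W(X)$ is not a scalar, then
\[
\nu(X)=\left\lceil\frac{2\pi}{\Delta(X)}\right\rceil ,
\]
unless $\frac{2\pi}3\le\Delta(X)<\frac{7\pi}9$, in which case $\nu(X)$ is $3$ or $4$. If $W(X)$ is a scalar, no number of uses of $X$ suffices.
\end{theorem}

\begin{proof}
Suppose $\Pi(X_1,\dots,X_k)=SU(n)$. Every matrix $\zeta I_n$ with $\zeta^m=1$ is a Cartan double. By Proposition \ref{red}(a), the hypothesis of Lemma \ref{nec} holds with $q=n/m$, and (\ref{star}) follows. This gives the necessary condition in (a) and the lower bounds in (b). The sufficient conditions and the upper bounds follow from Theorems \ref{T1} and \ref{T2} by Proposition \ref{red}(b).
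\end{proof}

In type {\bf AI}, Proposition \ref{red} shows that $\nu(X)$ equals the covering number of $C(X)$. Example \ref{ex} therefore shows that both exceptional values occur. The case $\nu(X)=2$, where the eigenvalues of $C(X)$ are equally spaced, is the one found by Pawlowski \cite{Pa}.

Next consider a second symmetry of the same type as $\Theta$. Up to a phase it has the form $\Theta'=X\Theta X^{-1}$ with $X\in SU(n)$. The {\it order of generation} of the pair is the least number of factors for which the alternating product $\G G_{\Theta'}\G\cdots$ is $SU(n)$.

\begin{corollary}\label{order}
Assume $G_{\Theta'}\ne\G$, and let $\kappa$ be the least integer $k$ such that
\[
\lceil k/2\rceil\,\Delta_r(X)+\lfloor k/2\rfloor\,\Delta_{m-r}(X)\ge2\pi,\qquad r=1,\dots,m-1 .
\]
If $\kappa\ge8$, the order of generation is exactly $\kappa+1$. Otherwise it lies between $\kappa+1$ and $9$.
\end{corollary}

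\begin{proof}
The double $W(X)=\Theta'\Theta^{-1}$ is not a scalar, so $\kappa$ is finite. Since $G_{\Theta'}=X\G X^{-1}$, the alternating product with $k+1$ factors is a translate of $\Pi(X,X^{-1},X,\dots)$ with $k$ entries. For $k\ge8$, both $X$ and $X^{-1}$ occur at least four times. Apply Theorem \ref{T3}(a).
\end{proof}

For $m\le3$ the order is always $\kappa+1$, by Remark \ref{small}. For $n=2$ this is Lowenthal's theorem \cite{Lo}.

When there are only two eigenvalues, the count is explicit and has no exception.

\begin{corollary}\label{two}
Suppose that $C=C(X)$ has exactly two eigenvalues, at angular distance $\varphi\in(0,\pi]$, and let $p\le m/2$ be the smaller multiplicity. Then $\nu(X)$ and the covering number of $C$ both equal
\[
\left\lceil\frac{2\pi(m-1)}{p\,\varphi}\right\rceil .
\]
\end{corollary}

\begin{proof}
The difference of means in (\ref{spread}) equals
\[
\sum_{t=1}^{m-1}(\beta_t-\beta_{t+1})\min\Bigl(\frac t{m-r},\frac{m-t}r\Bigr).
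\]
The coefficient of the $t$-th gap is at least $|t|/(m-1)$, where $|t|$ is the distance from $t$ to $0$ in $\mathbb Z_m$. The spectrum has two nonzero gaps, each at least $\varphi$. Their positions $t,t'\in\mathbb Z_m$ are at distance $p$, so $|t|+|t'|\ge p$. Hence $\Delta\ge p\varphi/(m-1)$. Equality is attained by placing the gap $2\pi-\varphi$ at position $0$ and taking $r=1$ or $r=m-1$.

By Remark \ref{small} we may assume $m\ge4$. Then $\Delta\ge2\pi/3$ only for $m=4$, $p=2$, $\varphi=\pi$, and we must show that $C^3=SU(4)$ in this case. Up to a central factor, $C$ is the class of $\sigma_z\otimes I$, and it is closed under change of sign. The triples $\sigma_x\otimes I,\ \sigma_y\otimes I,\ \sigma_z\otimes I$ and $\sigma_z\otimes I,\ I\otimes\sigma_z,\ \sigma_z\otimes\sigma_z$ have products $iI$ and $I$. So $C^3$ contains the center. By Theorem A the classes in $C^3$ form a convex subset of the simplex (\ref{alcove}). This subset contains all the vertices, so it is the whole simplex.
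\end{proof}

\begin{remark}\label{phase}
We count factorizations in $SU(n)$, as in (\ref{KAK}). If the target is prescribed only up to a global phase, all the upper bounds remain valid, and at least $\pi/\Delta(X)$ uses of $X$ are still needed. To see this, let $B$ be the class with zero profile. It has $\Delta_r(B)=\pi$ and is invariant under inversion and under multiplication by the center. So some $Y$ of the form (\ref{fact}) has $C(Y)=B$, and Lemma \ref{nec} applies to $k$ copies of $C(X)$ together with $B$. It gives $k\Delta(X)+\pi\ge2\pi$. We do not determine the exact count up to a phase. Also, our proofs establish the existence of the factors $K_j$ and do not provide an algorithm for them.
\end{remark}

\section{The odd-even decomposition with local operations}\label{LOC}

Consider an odd-even decomposition on $N$ subsystems of dimensions $n_1,\dots,n_N$, with $s$ of the symmetries $\Theta_j$ of type {\bf AII}. Let $m_j=n_j$ for a subsystem of type {\bf AI} and $m_j=n_j/2$ for one of type {\bf AII}. Set
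\[
M:=m_1\cdots m_N=n/2^s,\qquad g:=m/M=4^{\lfloor s/2\rfloor}.
\]
The CCD is the case $M=1$. We call $L\in SU(n)$ {\it local} if $L=L_1\otimes\cdots\otimes L_N$ with $L_j\in U(n_j)$.

\begin{theorem}\label{T4}
Assume $M\ge2$. The least $k$ for which there are local operations $X_1,\dots,X_k$ with $\Pi(X_1,\dots,X_k)=SU(n)$ is
\[
\lambda=\begin{cases}2&\text{if } s\le1,\\ 3&\text{if } s\ge2 \text{ and } M\ge3,\\ 4&\text{if } s\ge2 \text{ and } M=2 .\end{cases}
\]
There is one local operation $L$ such that any choice of $X_1,\dots,X_\lambda$ in $\{L,L^{-1}\}$ works. For $M=1$, no list of local operations works.
\end{theorem}

\begin{proof}
The Cartan double of a local operation is the tensor product of the doubles of the $L_j$. The $j$-th double has $m_j$ eigenvalues, each taken twice in type {\bf AII}. They can be prescribed freely by choosing $L_j$ diagonal in the basis of Section \ref{BM}. Hence the spectrum of $C(L)$ consists of $M$ numbers, not necessarily distinct, each repeated $g$ times.

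We first prove the lower bound. A $g$-fold eigenvalue makes the profile rise by $g-1$, so $w_1+w_{m-1}=\max u-\min u\ge g-1$. By Lemma \ref{basic}(a), every local $L$ satisfies
\[
\Delta_1(L)+\Delta_{m-1}(L)\le2\pi\,\frac{m-g}{m-1}.
\]
By Theorem \ref{T3}(a), the inequalities (\ref{star}) are necessary. Adding those for $r=1$ and $r=m-1$, we obtain
\[
k(m-g)\ge2(m-1).
\]
This is impossible for $M=1$, and otherwise it gives $k\ge2$. If $s\ge2$, then $g\ge4$ and $k>2$. If moreover $M=2$, then $k\ge4-2/g>3$.

For the upper bound, give the $j$-th double the eigenphases
\[
\frac{2\pi t}{m_1\cdots m_j},\qquad t=0,\dots,m_j-1,
\]
and multiply $L$ by a phase so that $\det L=1$. The sums of these eigenphases run once through the multiples of $2\pi/M$ in $[0,2\pi)$. So $C(L)$ and $C(L^{-1})$ both have $M$ equally spaced eigenvalues of multiplicity $g$. Up to a shift, their profile consists of $M$ copies of the block
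\[
-\tfrac12(g-1),\ -\tfrac12(g-1)+1,\ \dots,\ \tfrac12(g-1).
\]
If $g=1$ the profile vanishes, and $\Phi=0$ for $k=2$. In general, $t$ entries of one block sum to at most $t(g-t)/2$. By concavity,
\[
h_r\le M\cdot\frac12\,\frac rM\Bigl(g-\frac rM\Bigr)=\frac{F(r)}M .
\]
Thus $\Phi\le0$ for $k=3$ when $M\ge3$, and for $k=4$ when $M=2$. Lemma \ref{suf} and Proposition \ref{red}(b) conclude the proof.
\end{proof}

\begin{remark}
The symmetry $\Theta'=L\Theta L^{-1}=\bigotimes_jL_j\Theta_jL_j^{-1}$ defines a second odd-even decomposition. Using $L$ and $L^{-1}$ alternately, as in Corollary \ref{order}, we can write every $Y\in SU(n)$ as
\[
Y=e^{iH_0}e^{iH_1}\cdots e^{iH_\lambda},\qquad\lambda\le4,
\]
with Hamiltonians that are odd for $\Theta$ and for $\Theta'$ in turn. Here we use that the exponential maps of the compact connected groups $\G$ and $G_{\Theta'}$ are onto. Outside the CCD, two odd-even decompositions therefore produce all evolutions with no Abelian factor. For spins under time reversal, $s$ is the number of half-integer spins.
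\end{remark}

For the CCD on $N\ge2$ qubits the fixed evolution must be nonlocal, and an interaction between two of the qubits is enough. Here $m=2^N$ for $N$ even and $m=2^{N-1}$ for $N$ odd. Let
\[
X=\exp\bigl(\tfrac{i\gamma}2\,\sigma_z\otimes\sigma_z\otimes I\bigr),\qquad0<\gamma\le\tfrac\pi2 .
\]
Its Hamiltonian commutes with $\Theta$, so $W(X)=X^2$. The class $C(X)$ has the eigenvalues $e^{\pm i\gamma}$, each with multiplicity $m/2$. Corollary \ref{two} gives
\[
\nu(X)=\left\lceil\frac{2\pi}{\gamma}\Bigl(1-\frac1m\Bigr)\right\rceil .
\]
For $N=2$ this is the count $\lceil3\pi/(2\gamma)\rceil$ of \cite{Z1}. For $\gamma=\pi/2$, the gate $X$ is a CNOT up to a phase and to elements of $SU(2)^{\otimes N}\subset\G$. Its optimal number of uses is three for $N=2,3$ and four for every $N\ge4$.

\end{document}
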